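# Irreducibility and constituents of character sheaves on loop Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The derived coinvariants $\mathcal S_\tau$ of the affine Grothendieck–Springer sheaf are known to be perverse. For every reductive group and every representation $\tau$ of the extended affine Weyl group, we determine when $\mathcal S_\tau$ is an intermediate extension and when it is simple. We then show that Bouthier's bound on the supports of $\mathcal S_\tau$ is optimal for subobjects, and that for simple subquotients it fails for every almost simple group of rank at least two.

## 1. Introduction

### 1.1. Preamble

**1.1.1. Earlier results.** Let $G$ be a connected reductive group over an algebraically closed field $k$, with Borel pair $(B,T)$, root system $R$ and Weyl group $W$. We assume that the characteristic of $k$ is zero or greater than twice the Coxeter number. As noted in [BKV2], the foundations in [BKV1] already use this assumption. Coefficients are in $E=\overline{\mathbb Q}_\ell$, and Tate twists are omitted.

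In classical Springer theory, an irreducible representation of $W$ cuts out a summand of the Grothendieck–Springer sheaf. This summand has three properties: it is perverse, it is an intermediate extension from the regular semisimple locus, and it is simple.

Put $\Lambda=X_*(T)$ and $\widetilde W=\Lambda\rtimes W$. Let $I$ be the Iwahori subgroup, and let $\mathfrak C_\bullet\subset\mathcal L\mathfrak g$ be the locus of compact, generically regular semisimple elements. Consider the affine Grothendieck–Springer fibration
$$f:\mathcal X=[\operatorname{Lie}(I)_\bullet/I]\longrightarrow \mathcal Y=[\mathfrak C_\bullet/\mathcal LG].$$
Bouthier, Kazhdan and Varshavsky [BKV1] construct a perverse $t$-structure on $\mathcal Y$. They prove that $\mathcal S=f_!\omega_{\mathcal X}$ is an intermediate extension from the open substack $j:\mathcal Y_0\hookrightarrow\mathcal Y$ where the discriminant is a unit. In particular $\widetilde W$ acts on $\mathcal S$, and each representation $\tau$ of $\widetilde W$ gives derived coinvariants
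$$\mathcal S_\tau=\operatorname{coinv}_{\widetilde W}(\mathcal S\otimes\tau).$$

Bouthier [Bo, Thm. 5.3.1] proved that $\mathcal S_\tau$ is perverse for $G$ semisimple and simply connected and $\tau$ finite-dimensional of torsion type, assuming a conjectural strengthening of a theorem of Yun. Perversity was then proved unconditionally, for all $\tau$ and also for loop groups, in [BKV2].

**1.1.2. The two remaining properties.** It is remarked in [BKV1, 0.5.1] and in the introduction of [BKV2] that $\mathcal S_\tau$ need not be an intermediate extension, and in the latter that it need not be simple for irreducible $\tau$. To our knowledge, no criterion was known for either property. We give both criteria and then study the additional constituents.

### 1.2. Intermediate extensions and irreducibility

Let $\operatorname{sgn}$ be the sign character of $W$, inflated to $\widetilde W$. For $\alpha\in R$, let $W^a_\alpha=\mathbb Z\alpha^\vee\rtimes\langle s_\alpha\rangle$, an infinite dihedral group. Put $\mathrm{IC}(\tau)=j_{!*}j^*\mathcal S_\tau$.

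**Theorem 1.2.1.** *The functor $\tau\mapsto\mathcal S_\tau$ is fully faithful on all representations of $\widetilde W$, and there is a canonical surjection $\mathcal S_\tau\to\mathrm{IC}(\tau)$. The following are equivalent:*

1. *this surjection is an isomorphism;*
2. *it is an isomorphism over the locus where the discriminant has valuation at most $1$;*
3. *$\operatorname{Hom}_{W^a_\alpha}(\operatorname{sgn},\tau)=0$ for every $\alpha\in R$.*

The irreducible representations of $\widetilde W$ are the $\tau_{s,\rho}=\operatorname{Ind}_{\Lambda\rtimes W_s}^{\widetilde W}(s\otimes\rho)$. Here $s\in\check T=\operatorname{Hom}(\Lambda,E^\times)$ has stabilizer $W_s$, and $\rho\in\operatorname{Irr}W_s$. Let $W_s^\circ$ be generated by the $s_\alpha$ with $s(\alpha^\vee)=1$, so that $W_s/W_s^\circ=\pi_0(Z_{\check G}(s))$.

**Corollary 1.2.2.** *For $\tau=\tau_{s,\rho}$, the sheaf $\mathcal S_\tau$ has a unique simple quotient, namely $\mathrm{IC}(\tau)$. It is simple if and only if $\rho$ factors through $\pi_0(Z_{\check G}(s))$.*

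### 1.3. Supports

The stack $\mathcal Y$ is stratified by root valuation data $\xi=(w,r)$. Let $a_\xi$ be the codimension of the corresponding stratum in the arc space of the Cartan subalgebra of type $w$; it is denoted $d(w,r)$ in [Bo]. The remark closing [Bo, §5.3] states that only strata with $a_\xi=0$ can occur as supports. Since $\mathcal S_\tau$ is not semisimple in general, this can be read as a statement about subobjects or about subquotients. The two readings have different answers.

Let $d_\xi$ be the valuation of the discriminant on $\xi$. Then $\mathcal Y_\xi$ is closed in the open substack $\mathcal Y_{\le d_\xi}$. For a perverse sheaf $K$, let $\operatorname{Sub}_\xi(K)$ be the largest subobject of $K|_{\mathcal Y_{\le d_\xi}}$ supported on $\mathcal Y_\xi$.

**Theorem 1.3.1.** *There exists $\tau$ with $\operatorname{Sub}_\xi(\mathcal S_\tau)\neq0$ if and only if $a_\xi=0$. In that case $\tau$ can be chosen irreducible.*

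The "only if" part is the bound that Bouthier's argument gives under his conjecture; compare also the stalk estimate of [BKV2]. Proposition 4.1.1 computes the generic fibre of $\operatorname{Sub}_\xi(\mathcal S_\tau)$.

A simple perverse sheaf on $\mathcal Y$ has a *support stratum*: its first nonzero restriction to some $\mathcal Y_{\le d}$ is supported on a single $\mathcal Y_\xi$. Let $\mathrm{IC}(\xi)$ be the simple perverse sheaf with support stratum $\xi$ and constant coefficients.

A *flat* is an intersection $X\subset\mathfrak t$ of root hyperplanes, and $W_X$ denotes its pointwise stabilizer. An element $w\in W_X$ is *totally nontrivial* if its component in every irreducible factor of $W_X$ is nontrivial. Let $\xi(X,w)$ be the stratum of a general arc of type $w$ whose constant term lies in $X$. It has $a_{\xi(X,w)}=\dim\mathfrak t^w-\dim X$.

**Theorem 1.3.2.** *Let $X$ be a flat and let $w\in W_X$ be totally nontrivial. Then $\mathrm{IC}(\xi(X,w))$ is a subquotient of $\mathcal S_\tau$ for some irreducible representation $\tau$ of $W$.*

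For example, take $G=SL_3$, $X=0$ and $w$ a reflection. We get the stratum of polynomials $y^3+py+q$ with $\operatorname{val}p=1$ and $\operatorname{val}q\ge2$, for which $a_\xi=1$.

**Corollary 1.3.3.** *Let $G$ be almost simple of rank $n$, and let $\tau$ range over the finite-dimensional representations of $\widetilde W$. If $n=1$, every simple subquotient of $\mathcal S_\tau$ has a support stratum with $a_\xi=0$. If $n\geq 2$ this is false: all the values $a_\xi=0,1,\dots,n-1$ occur.*

### 1.4. Method and limits

Theorem 1.2.1 rests on descent to Levi subgroups and on the absence of the sign representation from the homology of certain affine Springer fibres. The constituents with $a_\xi>0$ in Theorem 1.3.2 are neither subobjects nor quotients, even locally. We reach them by inducing perverse sheaves from the root arrangement in $\mathfrak t$.

We obtain the full composition series only in rank one (§5.5). In higher rank we do not determine all constituents or their multiplicities, and we do not know whether $\mathcal S_\tau$ has finite length for finite-dimensional $\tau$.

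## 2. Recollections on the affine Grothendieck–Springer fibration

### 2.1. Root valuation strata

**2.1.1. Notation.** Let $F=k((t))$ and $\mathfrak c=\mathfrak t/W$. For a flat $X$ we use the following notation:

- $n_X$ is its codimension, and $X^\circ$ is the complement in $X$ of the smaller flats;
- $R_X$ is the set of roots vanishing on $X$, with coroot lattice $Q_X$ and Levi subgroup $M_X$;
- $W_X^a=Q_X\rtimes W_X$ and $\widetilde W_X=\Lambda\rtimes W_X$.

Under our assumption on $k$, the flats correspond to those of the real root arrangement, and the stabilizers in $W$ and $G$ of a point of $X^\circ$ are $W_X$ and $M_X$.

Let $N=|W|$ and fix a primitive $N$-th root of unity $\zeta$. The space $\mathcal L^+\mathfrak t_w$ consists of the series $\gamma=\sum_{i\ge0}\gamma_it^{i/N}$ with $w^{-1}\gamma_i=\zeta^i\gamma_i$. Fixing $r(\alpha)=\operatorname{val}\alpha(\gamma)$ for all roots defines a stratum $\mathfrak t_\xi$, where $\xi=(w,r)$ is taken up to $W$-conjugacy [GKM]. It is open in a linear subspace of codimension $a_\xi$. Let $\mathfrak c_\xi\subset\mathcal L^+\mathfrak c$ be its image, with reduced preimages $\mathcal Y_\xi$ and $\mathcal X_\xi$. Put
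$$d_\xi=\sum_\alpha r(\alpha),\qquad c_\xi=\dim\mathfrak t/\mathfrak t^w,\qquad \delta_\xi=\tfrac12(d_\xi-c_\xi),$$
$$e_\xi=c_\xi+a_\xi,\qquad b_\xi=\delta_\xi+e_\xi,\qquad \nu_\xi=2\delta_\xi+e_\xi .$$
We often drop the index. The open stratum is denoted $\xi=0$, and $e_\xi>0$ for all the others.

Let $X_\xi$ be the flat cut out by the roots with $r(\alpha)>0$. We call $\xi$ *shallow* if every irreducible factor of $R_{X_\xi}$ contains a root with $r(\alpha)<1$.

**Lemma 2.1.2.** *Let $\xi=(w,r)$ and $X=X_\xi$. Then $w\in W_X$ and $e_\xi\ge n_X$, with equality if and only if $\xi=\xi(X,w)$. The strata with $a_\xi=0$ are the $\xi(\mathfrak t^w,w)$. If $w\in W_X$ is totally nontrivial, then $\xi(X,w)$ is shallow. In particular, all strata with $a_\xi=0$ are shallow.*

*Proof.* The linear surjection $\mathcal L^+\mathfrak t_w\to\mathfrak t^w$, $\gamma\mapsto\gamma_0$, sends $\mathfrak t_\xi$ into $X^\circ$. Hence $w\in W_X$ and $a_\xi\ge\dim\mathfrak t^w-\dim X=n_X-c_\xi$. Equality means that $\mathfrak t_\xi$ is open in the preimage of $X$.

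If $w$ is nontrivial on a factor of $R_X$, it has an eigenvalue different from $1$ there. For general $\gamma$, some coefficient $\gamma_i$ with $0<i<N$ is then nonzero on a root of that factor. ∎

### 2.2. Sheaves and the $t$-structure

We use the sheaf theory of [BKV1], also recalled in [Bo, §§2.6, 3.1, 3.2], through the following facts.

**(F1)** The stack $\mathcal X$ is smooth and placid, and $f$ is ind-fp-proper. Such pushforwards commute with $!$-pullback and with $*$-restriction to strata [BKV1, 5.3.7, 5.5.4].

**(F2)** The $\mathfrak c_\xi$ are the connected components of the loci where the discriminant has a fixed valuation. Each is pro-smooth of codimension $b_\xi$, and $\mathcal X_\xi\subset\mathcal X$ has pure codimension $b_\xi$. There is a smooth covering $\psi:\mathfrak t_\xi\to\mathcal Y_\xi$. The reduced base change $g$ of $f$ along $\psi$ is locally finitely presented and equidimensional of relative dimension $\delta_\xi$. Its fibres are the affine Springer fibres $\mathrm{Fl}_\gamma$, and it becomes proper after dividing by a free lattice action [BKV1, §0.4, Cor. 4.3.4].

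**(F3)** On placid stacks, the $t$-structure is normalized so that smooth $!$-pullback is exact. On $\mathcal Y$, one has $K\in{}^p\mathcal D^{\ge0}$ if and only if $i_\xi^!K\in{}^p\mathcal D^{\ge-\nu_\xi}$ for all $\xi$. Similarly, $K\in{}^p\mathcal D^{\le0}$ if and only if $i_\xi^*K\in{}^p\mathcal D^{\le-\nu_\xi}$ for all $\xi$. A perverse sheaf has no nonzero subobject (resp. quotient) supported outside $\mathcal Y_0$ exactly when the first (resp. second) inequality is strict for all $\xi\ne0$ [BKV1, §6.4].

**(F4)** The map $\mathcal X_0\to\mathcal Y_0$ is a $\widetilde W$-torsor, and $\mathcal S=j_{!*}j^*\mathcal S$ [BKV1, Thm. 7.1.4]. The resulting action is that of Lusztig [Lu], by [Bo, §3.3]. Thus a simple reflection acts through the Grothendieck–Springer sheaf of the reductive quotient of its parahoric subgroup, and elements of length zero act by right translation.

**(F5)** The homology $H_*(\mathrm{Fl}_\gamma)$ is finitely generated over $E[\widetilde W]$. This follows from Yun's theorem [Yun]; see [BeKV] and [Bo, Thm. 4.3.15].

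### 2.3. Fibre functors

Write $\mathfrak t_\xi=\varprojlim S_m$, with $S_m$ smooth and connected and with affine space bundles as transition maps. For $\gamma\in\mathfrak t_\xi(k)$, the functors $\gamma^*[-2\dim S_m]$ define a functor $\gamma^\star$ on $\mathcal D(\mathfrak t_\xi)$. Put
$$\mathsf F^!_\gamma=\gamma^!\psi^!i_\xi^![-\nu_\xi],\qquad \mathsf F^*_\gamma=\gamma^\star\psi^!i_\xi^*[-\nu_\xi].$$
Both functors commute with coinvariants.

A complex on $\mathfrak t_\xi$ is *weakly constructible* [Bo, §4.1] if it lies in the thick subcategory generated by the $K\otimes V$, with $K$ constructible and $V$ a vector space. We use the same term for $K\in\mathcal D(\mathcal Y)$ when all the $\psi^!i_\xi^!K$ and $\psi^!i_\xi^*K$ are weakly constructible.

**Lemma 2.3.1.** *The complexes $\mathcal S$ and $\mathcal S_\tau$ are weakly constructible. Compatibly with Lusztig's actions, we have*
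$$H^{e+i}(\mathsf F_\gamma^!\mathcal S)=H_{2\delta-i}(\mathrm{Fl}_\gamma),\qquad H^{-e-i}(\mathsf F^*_\gamma\mathcal S)=H_c^{2\delta-i}(\mathrm{Fl}_\gamma).$$

*Proof.* By (F1), $\psi^!i_\xi^!\mathcal S=g_!\omega$, which gives the first formula.

On an equidimensional placid stack, let $\mathbf 1$ be the complex given by $E[2\dim]$ on finite type models. It is preserved by smooth $!$-pullback. By (F2), the $*$-restriction of $\omega_{\mathcal X}$ to $\mathcal X_\xi$ is $\mathbf 1[2b]$, so $\psi^!i_\xi^*\mathcal S=g_!\mathbf 1[2b]$. Now $\gamma^\star g_!\mathbf 1=R\Gamma_c(\mathrm{Fl}_\gamma)[2\delta]$ and $2b-\nu=e$, which gives the second formula.

The same computation applies to a parahoric fibration with coefficients pulled back from the Lie algebra of its reductive quotient, and it is functorial in those coefficients. By (F4), this identifies the actions.

The complexes $\omega$ and $\mathbf 1$ descend to the proper lattice quotient in (F2). Their pushforwards are therefore constructible over the group algebra of the lattice, hence weakly constructible, as in the proof of [Bo, Thm. 4.3.15]. Finally, every $\tau$ has a projective resolution of finite length, so coinvariants preserve weak constructibility. ∎

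**Lemma 2.3.2.** *Let $K\in\mathcal D(\mathcal Y)$ be weakly constructible, and fix $\xi$.*

1. *If $\mathsf F^*_\gamma K\in D^{\le i}$ for all $\gamma$, then $i_\xi^*K\in{}^p\mathcal D^{\le i-\nu}$.*
2. *If $\mathsf F^!_\gamma K\in D^{\ge i}$ for all $\gamma$, then $i_\xi^!K\in{}^p\mathcal D^{\ge i-\nu}$.*
3. *On a dense open subset of $\mathfrak t_\xi$, the sheaf $\psi^!\,{}^pH^{i-\nu}(i_\xi^!K)$ is ind-lisse, with fibres $H^i(\mathsf F^!_\gamma K)$.*

*Proof.* Pullback along the transition maps is fully faithful, so the complexes involved come from some $S_m$. Stratify $S_m$ by smooth connected subvarieties on which their $*$- and $!$-restrictions have ind-lisse cohomology [Bo, §4.1].

The usual support and cosupport conditions [BBD] can then be checked at closed points. On the open piece they are exactly the stated inequalities. On pieces of positive codimension they are weaker. ∎

## 3. Affine Springer representations

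### 3.1. Descent to a Levi subgroup

Fix $\gamma\in\mathfrak t_\xi(k)$, and put $X=X_\xi$ and $M=M_X$. Since $w\in W_X$, we may regard $\gamma$ as an element of $\mathfrak m(F)$. Let $\mathrm{Fl}'_\gamma$ be its affine Springer fibre in the affine flag variety of $M^{sc}$. This is the product of the fibres of the components $\gamma^{(i)}$ of $\gamma$ in the simple factors of $M^{sc}$. These components are topologically nilpotent.

Let $\mathrm{pr}:\mathcal X\to\mathfrak t$ be the natural smooth map. It decomposes $\mathrm{Fl}_\gamma$ into open and closed pieces $\mathrm{Fl}^x_\gamma$, indexed by $x\in W\gamma_0$.

The next lemma is the affine form of the usual induction formula for Springer representations. The underlying decomposition is well known; see [KL], and [BV, App. B] for groups.

**Lemma 3.1.1.** *Let $H$ denote $H_*$ or $H_c^*$. Then*
$$H(\mathrm{Fl}_\gamma)=\operatorname{Ind}_{W_X^a}^{\widetilde W}H(\mathrm{Fl}'_\gamma),\qquad H(\mathrm{Fl}^{\gamma_0}_\gamma)=\operatorname{Ind}_{W_X^a}^{\widetilde W_X}H(\mathrm{Fl}'_\gamma).$$

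*Proof.* Let $\Xi$ be the set of $u\in\widetilde W$ with $uIu^{-1}\cap\mathcal LM=I\cap\mathcal LM$. It is a set of representatives for $W_X^a\backslash\widetilde W$.

The semisimple part in the topological Jordan decomposition of $\gamma$ is $\gamma_0$. So if $\operatorname{Ad}_h^{-1}\gamma\in\operatorname{Lie}(I)$, then $\operatorname{Ad}_h^{-1}\gamma_0$ is $I$-conjugate to an element of $\mathfrak t$, and $h\in M(F)WI$. It follows that $\mathrm{Fl}_\gamma$ is a disjoint union of copies $\mathrm{Fl}'_\gamma u$ of $\mathrm{Fl}'_\gamma$, for $u\in\Xi$. On the copy indexed by $u$ we have $\mathrm{pr}=u^{-1}\gamma_0$.

Let $s$ be a simple reflection, with affine root $\alpha_s$. There are two cases.

- Suppose the gradient of $u\alpha_s$ is not in $R_X$. Then $us\in\Xi$, and the reduction of $\gamma$ in the corresponding quotient of semisimple rank one is regular semisimple. So $s$ acts by the deck involution, which interchanges the copies $u$ and $us$ by the identity of $\mathrm{Fl}'_\gamma$.
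- Otherwise $s'=usu^{-1}$ is a simple reflection of $W_X^a$. The reductions of $\gamma$ for $G$ and for $M$ agree, so $s$ acts on the copy $u$ as $s'$ does.

Elements of length zero permute the copies by right translation. Hence identifying $H(\mathrm{Fl}'_\gamma u)$ with $u^{-1}\otimes H(\mathrm{Fl}'_\gamma)$ is equivariant. The second formula collects the $u\in\widetilde W_X$. ∎

### 3.2. Sign components

In this subsection $G$ is almost simple and simply connected, so $\widetilde W$ is the affine Weyl group $W^a$. The element $\gamma$ is regular semisimple and topologically nilpotent. A *special subgroup* of $W^a$ is a subgroup $\lambda W\lambda^{-1}$, with $\lambda$ in the coweight lattice $P^\vee$.

**Lemma 3.2.1.**

1. *If some root valuation of $\gamma$ is less than $1$, then $H_*(\mathrm{Fl}_\gamma)$ contains the sign character of no special subgroup.*
2. *If $\gamma$ is not elliptic, then $H_{2\delta}(\mathrm{Fl}_\gamma)$ has no nonzero finite-dimensional $W^a$-submodule.*
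3. *The $W^a$-module $H_c^{2\delta}(\mathrm{Fl}_\gamma)$ does not have $\operatorname{sgn}$ as a quotient.*

*Proof.* (1) A special subgroup is $W^a$-conjugate to the Weyl group of a standard hyperspecial parahoric subgroup $P$. On the nilpotent cone, the sign component of the Springer sheaf is supported at $0$ [BM]. So the sign component of $H_*(\mathrm{Fl}_\gamma)$ is computed on
$$\{hP:\operatorname{Ad}_h^{-1}\gamma\in t\operatorname{Lie}(P)\}.$$
This set is empty, because $t^{-1}\gamma$ is not compact.

(2) A nontrivial $F$-rational cocharacter of the centralizer of $\gamma$, evaluated at $t$, gives an automorphism $\mu$ of $\mathrm{Fl}_\gamma$. It commutes with $W^a$ on homology, and it has no finite orbit on the set of irreducible components.

Let $V$ be a finite-dimensional submodule. By (F5) and noetherianity of $E[W^a]$, the module $\sum_{i\in\mathbb Z}\mu^iV$ is finitely generated, hence finite-dimensional. The components occurring in its elements form a finite $\mu$-stable set. This set is empty, so $V=0$.

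(3) For a simple reflection $s$, the projection of $\mathrm{Fl}_\gamma$ to $\mathcal LG/P_s$ has points and projective lines as fibres. Call the latter *$s$-lines*. The $s$-invariants in $H_c^*(\mathrm{Fl}_\gamma)$ are the compactly supported cohomology of the image. The anti-invariants are $H_c^{*-2}$ of the variety of $s$-lines.

In top degree, the $s$-invariants are therefore spanned by the basis vectors of the components that are not unions of $s$-lines. A component cannot be a union of $s$-lines for every $s$, since it would then be the whole affine flag variety. So each basis vector is fixed by some simple reflection, and maps to zero in any sign quotient. ∎

**Lemma 3.2.2.** *Let $V\neq0$ be a finite-dimensional $W^a$-module with $\operatorname{Hom}_{W^a_\alpha}(\operatorname{sgn},V)=0$ for all $\alpha$. Then some special subgroup fixes a nonzero vector of $V$.*

*Proof.* Let $V'$ be the module induced from $V$ to $P^\vee\rtimes W$. Its restriction to $W^a$ is a sum of twists of $V$ by elements of $P^\vee$. These normalize each $W_\alpha^a$, so $V'$ satisfies the same hypothesis.

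Choose an eigenvector $v\in V'$ for $P^\vee$, with character $s$. By Steinberg's connectedness theorem [St], the stabilizer $W_s$ is generated by the $s_\alpha$ with $s(\alpha^\vee)=1$. For such $\alpha$, the group $W_\alpha^a$ acts on $v-s_\alpha v$ by $\operatorname{sgn}$, so this vector is zero. Thus $W_s$ fixes $v$.

The vector $\sum_{u\in W/W_s}uv$ is $W$-invariant, and it is nonzero because its terms have distinct weights. Projecting it to a suitable twist of $V$ proves the lemma. ∎

## 4. Intermediate extensions

### 4.1. The lowest cohomology of the fibres

**Proposition 4.1.1.** *Let $\gamma\in\mathfrak t_\xi(k)$, $X=X_\xi$ and $n=n_X$. For every $\tau$ we have $\mathsf F^*_\gamma\mathcal S_\tau\in D^{\le-e}$ and $\mathsf F^!_\gamma\mathcal S_\tau\in D^{\ge e-n}$. Moreover,*
$$H^{e-n}(\mathsf F^!_\gamma\mathcal S_\tau)=\bigl(H_{2\delta}(\mathrm{Fl}'_\gamma)\otimes\tau\otimes\operatorname{sgn}\bigr)^{W^a_X}.\tag{4.1}$$
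*This space is zero unless $X=\mathfrak t^w$.*

*Proof.* The first bound follows from Lemma 2.3.1 and the right exactness of coinvariants.

By Lemmas 2.3.1 and 3.1.1 and Shapiro's lemma, a spectral sequence computes $\mathsf F^!_\gamma\mathcal S_\tau$ from the groups
$$H_p\bigl(W_X^a,H_q(\mathrm{Fl}'_\gamma)\otimes\tau\bigr),$$
placed in degree $\nu-p-q$. They vanish for $q>2\delta$. They also vanish for $p>n$, since $Q_X$ has rank $n$ and finite index in $W_X^a$.

For any module $V$ we have $H_n(Q_X,V)=V^{Q_X}\otimes\bigwedge^nQ_X$, and $W_X$ acts on the last factor by $\operatorname{sgn}$. This gives the second bound and (4.1).

Write $W_X^a=\prod_i W_i^a$ and $H_{2\delta}(\mathrm{Fl}'_\gamma)=\bigotimes_iH^{(i)}$ according to the simple factors. If (4.1) is nonzero, then $H^{(i)}\otimes\tau\otimes\operatorname{sgn}$ contains a nonzero $W_i^a$-invariant tensor for each $i$. Such a tensor has finite rank. It therefore gives a finite-dimensional $W_i^a$-module $V_i\ne0$ with embeddings
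$$V_i\hookrightarrow\tau,\qquad V_i^\vee\otimes\operatorname{sgn}\hookrightarrow H^{(i)}.\tag{4.2}$$
By Lemma 3.2.1(2), every $\gamma^{(i)}$ is elliptic. This means that $X=\mathfrak t^w$. ∎

Since $e\ge n$, the two bounds also recover the perversity of $\mathcal S_\tau$ proved in [BKV2]. In particular, $\tau\mapsto\mathcal S_\tau$ is exact.

### 4.2. Proofs of the first results

*Proof of Theorem 1.3.1.* If $H^0(\mathsf F_\gamma^!\mathcal S_\tau)\neq0$, then Proposition 4.1.1 gives $e=n$ and $c=n$. Hence $a_\xi=0$. By Lemma 2.3.2(2), $\operatorname{Sub}_\xi(\mathcal S_\tau)=0$ whenever $a_\xi>0$.

Now suppose $a_\xi=0$. Then $\mathrm{Fl}'_\gamma$ is projective, and
$$H^0(\mathsf F^!_\gamma\mathcal S_\tau)=\operatorname{Hom}_{W^a_X}\bigl(H_{2\delta}(\mathrm{Fl}'_\gamma)^\vee\otimes\operatorname{sgn},\tau\bigr).$$
This group equals $H_n(\widetilde W,H_{2\delta}(\mathrm{Fl}_\gamma)\otimes\tau)$. By Lemma 2.3.2(3), the isomorphism class of the module $H_{2\delta}(\mathrm{Fl}_\gamma)$ is constant on a dense open set.

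Choose $\gamma$ in that set. Let $\tau$ be an irreducible quotient of the finitely generated module $\operatorname{Ind}_{W_X^a}^{\widetilde W}(H_{2\delta}(\mathrm{Fl}'_\gamma)^\vee\otimes\operatorname{sgn})$. Then $\operatorname{Sub}_\xi(\mathcal S_\tau)$ has a nonzero generic fibre. ∎

*Proof of Theorem 1.2.1.* We have $e_\xi>0$ for $\xi\ne0$. So by Proposition 4.1.1, $\mathcal S_\tau$ has no nonzero quotient supported outside $\mathcal Y_0$. This gives the surjection onto $\mathrm{IC}(\tau)$.

It also shows that the restriction map
$$\operatorname{Hom}(\mathcal S_\tau,\mathcal S_{\tau'})\to\operatorname{Hom}(j^*\mathcal S_\tau,j^*\mathcal S_{\tau'})$$
is injective. The sheaf $j^*\mathcal S_\tau$ is the local system attached to $\tau$ by the connected torsor $\mathcal X_0\to\mathcal Y_0$. So the target is $\operatorname{Hom}_{\widetilde W}(\tau,\tau')$, and full faithfulness follows.

Clearly (1) implies (2). Assume (2), and take $\xi=\xi(\ker\alpha,s_\alpha)$. Here $d_\xi=1$, and $\mathrm{Fl}'_\gamma$ is a point whose homology is the trivial module. By (4.1), $\operatorname{Sub}_\xi(\mathcal S_\tau)$ has generic fibre $\operatorname{Hom}_{W^a_\alpha}(\operatorname{sgn},\tau)$. This must vanish, which is (3).

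Assume (3). To prove (1), it suffices to show that $H^0(\mathsf F^!_\gamma\mathcal S_\tau)=0$ on every stratum $\xi\neq0$. Suppose this fails. Then $a_\xi=0$, so $\xi$ is shallow, and we have a module $V_1$ as in (4.2).

By Lemma 3.2.2, $V_1$ contains the trivial character of a special subgroup of $W_1^a$. Then $H^{(1)}$ contains the sign character of that finite group. This contradicts Lemma 3.2.1(1). ∎

*Proof of Corollary 1.2.2.* For irreducible $\tau$, the local system $j^*\mathcal S_\tau$ is simple, and hence so is $\mathrm{IC}(\tau)$. A subobject of $\mathcal S_\tau$ that is nonzero on $\mathcal Y_0$ has its quotient supported outside $\mathcal Y_0$, so it is all of $\mathcal S_\tau$. This proves the first assertion. It also shows that simplicity is equivalent to condition (3).

The vectors of $\tau_{s,\rho}$ fixed by $\alpha^\vee$ form the sum of the weight spaces with weights $s'\in Ws$ satisfying $s'(\alpha^\vee)=1$. Each of these is stable under $s_\alpha$. After conjugating $s'$ to $s$, condition (3) says exactly that the generators of $W_s^\circ$ act trivially on $\rho$. ∎

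## 5. Constituents of the coinvariants

### 5.1. Induction from the Cartan subalgebra

For a flat $Z$, put $P_Z=\omega_Z[n_Z]$. With the normalization of (F3), it is a simple perverse sheaf on $\mathfrak t$. Let $\mathcal P$ be the category of finite successive extensions of the $P_Z$. Put
$$\mathcal I(K)=f_!\,\mathrm{pr}^!K .$$

**5.1.1. Equivariance.** Factor $f$ as $\pi\circ f^\sharp$ through $\mathcal Y^\sharp=\mathcal Y\times_{\mathfrak c}\mathfrak t$, and let $q:\mathcal Y^\sharp\to\mathfrak t$ be the projection. Like $\mathcal Y$, the stack $\mathcal Y^\sharp$ is open in the quotient of an ind-placid ind-scheme by $\mathcal LG$. Its reduced strata are finite étale over those of $\mathcal Y$. So it carries a $t$-structure defined as in (F3).

On each stratum, $\pi_!$ is exact and conservative. Hence $\mathcal S^\sharp=f^\sharp_!\omega$ satisfies the same strict inequalities as $\mathcal S$, and is an intermediate extension. The deck transformations of $\mathcal X_0$ therefore make $\mathcal S^\sharp$ equivariant for $\widetilde W$, which acts on $\mathcal Y^\sharp$ through $W$. This structure induces the usual action on $\pi_!\mathcal S^\sharp=\mathcal S$.

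The natural map
$$\mathcal I(K)\to\pi_!(\mathcal S^\sharp\otimes^!q^!K)$$
is an isomorphism for $K=\omega_Z$ by base change, and hence for all $K\in\mathcal P$. Thus if $K$ is equivariant under a subgroup $W'\subset W$, then $\Lambda\rtimes W'$ acts on $\mathcal I(K)$, functorially in $K$.

**5.1.2. Fibres.** Write $C_*=R\Gamma_c(-,\omega)$. Base change gives an equivariant identification
$$\mathsf F^!_\gamma\mathcal I(K)=\bigoplus_{x\in W\gamma_0}C_*(\mathrm{Fl}^x_\gamma)\otimes x^!K\,[-\nu].\tag{5.1}$$

Let $u:Z'\hookrightarrow Z$ be the complement of a set, possibly empty, of flats of codimension one in $Z$. Then
$$\mathsf F^*_\gamma\mathcal I(u_!u^*P_Z)=\bigoplus_{x\in W\gamma_0\cap Z'}R\Gamma_c(\mathrm{Fl}^x_\gamma)[2\delta+e-n_Z],\tag{5.2}$$
compatibly with the action of $\widetilde W_Z$ on cohomology.

To see this, consider the adjunction and Gysin maps
$$u_!u^*P_Z\longrightarrow P_Z\longleftarrow\omega_{\mathfrak t}[-n_Z].$$
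They are $W_Z$-equivariant and become isomorphisms after $*$-restriction to $Z'$. Since $\mathrm{pr}$ is smooth, $\mathrm{pr}^!$ commutes with $*$-restriction. Finally, $\mathcal X_\xi\cap\mathrm{pr}^{-1}(Z')$ is open and closed in $\mathcal X_\xi$. So (5.2) follows from Lemma 2.3.1.

In the same way, both restrictions of $\mathcal I(P_Z)$ to a stratum are summands of shifts of those of $\mathcal S$. Hence $\mathcal I(K)$ and its coinvariants are weakly constructible for all $K\in\mathcal P$.

**Lemma 5.1.3.**

1. *The functor $\mathcal I$ is exact from $\mathcal P$ to $\operatorname{Perv}(\mathcal Y)$.*
2. *If $K\in\mathcal P$ has all its $!$-fibres in degree $0$, then $\operatorname{coinv}_\Lambda\mathcal I(K)$ is perverse.*
3. *If $R_Z$ has type $A_1^m$ with $m\ge1$, and $u$ is as above, then $\operatorname{coinv}_{\widetilde W_Z}(\mathcal I(u_!u^*P_Z)\otimes\operatorname{sgn})$ lies in ${}^p\mathcal D^{\le-1}$.*

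*Proof.* (1) If $W\gamma_0$ meets $Z$, then $n_Z\le n_{X_\xi}\le e$. By (5.1) and (5.2), the two fibres of $\mathcal I(P_Z)$ lie in degrees $\ge e-n_Z$ and $\le n_Z-e$ respectively. So $\mathcal I(P_Z)$ is perverse.

(2) The complex (5.1) lies in degrees $\ge e$. By Lemma 3.1.1, its cohomology is a sum of $\Lambda$-modules induced from lattices of rank $n_{X_\xi}\le e$. So its $\Lambda$-coinvariants lie in degrees $\ge0$. The opposite bound follows from (1).

(3) The complex (5.2) lies in degrees $\le0$. Degree $0$ occurs only if $e=n_Z$, and then every $x$ in the sum lies in $Z^\circ$. By Lemma 3.1.1, $H_c^{2\delta}(\mathrm{Fl}_\gamma^x)$ is then induced from a tensor product of top cohomology groups for $SL_2$. By Lemma 3.2.1(3), it has no sign quotient. ∎

### 5.2. Two perverse sheaves on the root arrangement

Let $\mathcal A$ be a set of flats, closed under intersection, with largest element $Z_0$. Let $\mathcal F$ be a subsheaf of a constant sheaf of finite rank on $Z_0$, constant on the strata defined by $\mathcal A$. Denote its generic stalk on $Z\in\mathcal A$ by $\mathcal F_Z$.

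For $Z\in\mathcal A$ of codimension $l$ in $Z_0$, consider the flags $\phi=(Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_l=Z)$ in $\mathcal A$. Let $C_Z$ be the space of formal sums $\sum_\phi\phi\otimes v_\phi$, with $v_\phi\in\mathcal F_{Z_0}^\vee$, satisfying two conditions (both empty if $l=0$):

- **(C1)** $v_\phi$ vanishes on $\mathcal F_{Z_1}$.
- **(C2)** For $0<i<l$, the sum of the $v_\phi$ is zero when $Z_i$ varies and the other terms are fixed.

If hyperplanes $H_1,\dots,H_l\in\mathcal A$ of $Z_0$ intersect in $Z$, put
$$[H_1,\dots,H_l]=\sum_{\sigma\in S_l}\operatorname{sgn}(\sigma)\,(Z_0\supset H_{\sigma1}\supset H_{\sigma1}\cap H_{\sigma2}\supset\cdots).$$
This sum satisfies (C2). Such cycles are standard for intersection lattices; compare the chamber cycles of Björner and Wachs [BW].

**Lemma 5.2.1.** *Suppose $\mathcal F[\dim Z_0]$ is perverse in the classical normalization. Then it has an increasing filtration whose $z$-th graded piece is*
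$$\bigoplus_{Z\in\mathcal A,\ \dim Z=z}C_Z^\vee\otimes E_Z[z].$$
*This holds equivariantly for any subgroup of $W$ acting on $(\mathcal A,\mathcal F)$.*

*Proof.* Regard $\mathcal F$ as a representation of the poset $\mathcal A$. The sheaf $E_Z$ corresponds to the injective hull of the simple representation $S_Z$. Take an equivariant minimal injective resolution of $\mathcal F$.

The multiplicity of $E_Z$ in degree $i$ is $\operatorname{Ext}^i(S_Z,\mathcal F)$. It is computed by the bar complex on chains of length $i$ ending at $Z$, with coefficients in the stalk at the largest term of the chain. So it vanishes for $i>l$, and it equals $C_Z^\vee$ for $i=l$.

By minimality, the differential sends a term $E_Z$ to terms $E_{Z'}$ with $Z'\subsetneq Z$. Hence the terms with $\dim Z\le z$ form a subcomplex, and the associated graded has zero differential.

It remains to show that only $i=l$ occurs. We use descending induction on $z$. After shifting by $\dim Z_0$, the quotient formed by the terms of dimension $>z$ is perverse. The subcomplex is the fibre of a map of perverse sheaves, so it lies in ${}^p\mathcal D^{\ge0}$. At the generic point of a flat of dimension $z$, the term of degree $i$ has perverse degree $i-l$. So it vanishes for $i<l$. ∎

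Call a representation of $W_Z$ *totally nontrivial* if no irreducible factor of $W_Z$ fixes a nonzero vector in it.

Fix a flat $Y\ne\mathfrak t$ and a basis of $R_Y$. Let $J$ consist of one simple root from each irreducible factor, and put
$$\rho_J=\operatorname{Ind}_{W_J}^{W_Y}\operatorname{sgn}.$$
Every totally nontrivial irreducible representation of $W_Y$ occurs in some $\rho_J$, because in each factor some simple reflection acts nontrivially.

**Lemma 5.2.2.** *There is a $W_Y$-equivariant $K\in\mathcal P$ with all $!$-fibres in degree $0$ and with the following properties.*

1. *It has an increasing equivariant filtration with graded pieces $\bigoplus_{Z\supset Y,\,n_Z=l}P_Z\otimes C_Z$. In particular, $P_Y\otimes C_Y$ is a quotient of $K$.*
2. *Each $C_Z$ is a totally nontrivial representation of $W_Z$.*
3. *The representation $C_Y$ contains $\rho_J$, for every $J$.*

*Proof.* Let $\varpi:\mathfrak t\to\mathfrak t/W_Y$ be the quotient map, and let $\mathcal F=\varpi^*\varpi_*E$. This is the finite pushforward of the constant sheaf on the complete intersection $\mathfrak t\times_{\mathfrak t/W_Y}\mathfrak t$. So $\mathcal F[\dim\mathfrak t]$ is perverse [KW, III.6.5]. The stalk $\mathcal F_Z$ is the space of left $W_Z$-invariant functions on $W_Y$.

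Let $K$ be the Verdier dual of $\mathcal F$. Its $!$-fibres lie in degree $0$, and Lemma 5.2.1 gives (1). Here $v_\phi\in E[W_Y]$, and (C1) reads $s_{Z_1}v_\phi=-v_\phi$. The group acts on flags and, by left multiplication, on $E[W_Y]$.

(2) Suppose an element of $C_Z$ is fixed by an irreducible factor $W'$ of $W_Z$. If $Z_1$ is a hyperplane of $W'$, then $s_{Z_1}$ fixes $\phi$, so $v_\phi=s_{Z_1}v_\phi=-v_\phi$. Thus $v_\phi=0$.

The lattice of flats containing $Z$ is a product over the factors of $W_Z$. When two consecutive steps of a flag belong to different factors, the relation (C2) has exactly two terms. So exchanging the steps changes $v_\phi$ by a sign. Moving the first step belonging to $W'$ to the front shows that all $v_\phi$ vanish.

(3) Order the simple roots $\alpha_1,\dots,\alpha_n$ of $R_Y$ so that $J=\{\alpha_1,\dots,\alpha_m\}$ and each later root is non-orthogonal to an earlier one. Let $H_i$ and $s_i$ be the hyperplane and reflection of $\alpha_i$. Put $W''=\langle s_i:i>m\rangle$ and
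$$v=\sum_{h\in W''}\operatorname{sgn}(h)h,\qquad y=[H_1,\dots,H_n]\otimes v,\qquad y'=\sum_{h\in W_J}\operatorname{sgn}(h)\,hy .$$

The element $y'$ satisfies (C2). To check (C1), let $y_i$ be the part of $y$ with $Z_1=H_i$. If $i>m$, then $y_i$ satisfies (C1) because $s_iv=-v$. If $i\le m$, then $(1-s_i)y_i$ satisfies (C1) because $s_i$ fixes the flags in $y_i$. As $y'$ is a combination of translates of these elements, it lies in $C_Y$.

It now suffices to prove that the $hy$, for $h\in W_Y$, are linearly independent, since then $y'$ generates a copy of $\rho_J$. Let $\phi_0=(\mathfrak t\supset H_1\supset H_1\cap H_2\supset\cdots)$. We show that $\phi_0\otimes1$ occurs in $hy$ only for $h=1$, which gives the independence by translation.

Suppose it occurs in $hy$. Then $h\in W''$, and for each $i$ the span of $\alpha_1,\dots,\alpha_i$ contains $i$ of the roots $h\alpha_j$. We prove by induction on $i$ that $h$ lies in
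$$W^{(i)}=\langle s_j: j>m,\ \alpha_j\perp\alpha_1,\dots,\alpha_{i-1}\rangle .$$
This holds for $i=1$. By the choice of order, the generators of $W^{(i)}$ all have $j>i$. So if $h\in W^{(i)}$, each $h\alpha_j-\alpha_j$ lies in the span of $\alpha_{i+1},\dots,\alpha_n$. The condition on spans then forces $h\alpha_i=\alpha_i$.

Since $-\alpha_i$ is dominant for $W^{(i)}$, its stabilizer in that group is $W^{(i+1)}$. This completes the induction, and $W^{(n+1)}=1$. ∎

Let $Z_J$ be the flat cut out by $J$, so that $R_{Z_J}=\pm J$ and $W_{Z_J}=W_J$. Let $u$ be the inclusion in $Z_J$ of the complement of the hyperplanes $\ker\beta$, where $\beta\in R_Y\setminus\pm J$ is non-orthogonal to some root of $J$. Put $K_J=u_!u^*P_{Z_J}$.

**Lemma 5.2.3.** *The complex $K_J$ lies in $\mathcal P$ and has a subobject $P_Y^{\oplus\mu}$ with $\mu>0$. The quotient is an extension of sheaves $P_Z$ such that $Y\subsetneq Z\subset Z_J$ and $\operatorname{Ind}_{W_J}^{W_Z}\operatorname{sgn}$ is totally nontrivial.*

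*Proof.* The map $u$ is affine. So Lemma 5.2.1 applies to $u_!E$, with $\mathcal A$ the set of intersections in $Z_J$ of the removed hyperplanes.

In an irreducible root system, the span of the roots non-orthogonal to a given root is stable under all reflections, hence is the whole space. So $Y$ is the smallest element of $\mathcal A$. Condition (C1) is empty here, and any cycle $[H_1,\dots,H_l]$ shows that $C_Y\ne0$.

For $Z\in\mathcal A$, the system $R_Z$ is spanned by $J$ and by roots non-orthogonal to some root of $J$. Hence each of its irreducible factors contains a root of $J$. This gives the last assertion. ∎

### 5.3. The category generated by the coinvariants

For a finite-dimensional representation $\sigma$ of $\widetilde W_Y$, put
$$\Phi_Y(\sigma)=\operatorname{coinv}_{\widetilde W_Y}(\mathcal I(P_Y)\otimes\sigma)\in{}^p\mathcal D^{\le0}(\mathcal Y).$$
For a Serre subcategory $\mathcal N\subset\operatorname{Perv}(\mathcal Y)$, let $\mathcal D_{\mathcal N}$ be the category of complexes whose perverse cohomology lies in $\mathcal N$. It is closed under shifts, cones and summands.

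**Proposition 5.3.1.** *Suppose that $\mathcal N$ contains $\mathcal S_\tau$ for all $\tau\in\operatorname{Irr}W$. Then $\Phi_Y(\rho)\in\mathcal D_{\mathcal N}$ for every flat $Y$ and every finite-dimensional totally nontrivial representation $\rho$ of $W_Y$.*

*Proof.* We use induction on $n_Y$. For $Y=\mathfrak t$ we have $\Phi_{\mathfrak t}(E)=\mathcal S_{E[W]}$, which lies in $\mathcal N$. For $Y\ne\mathfrak t$, it suffices to treat $\rho=\rho_J$.

*Negative degrees.* Lemma 5.2.2 gives an exact sequence
$$0\to K'\to K\to P_Y\otimes C_Y\to0.$$
Apply $\Phi=\operatorname{coinv}_{\widetilde W_Y}\circ\,\mathcal I$. The image of a graded piece of $K'$ is a summand of $\bigoplus_Z\Phi_Z(C_Z)$, with $Z\supsetneq Y$, because $W_Z$ has finite index in the stabilizer of $Z$ in $W_Y$. So $\Phi(K')\in\mathcal D_{\mathcal N}$ by induction.

By Lemma 5.1.3(2), $\Phi(K)$ is perverse. For $i<0$, we therefore get an embedding
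$${}^pH^i\Phi_Y(C_Y)\hookrightarrow{}^pH^{i+1}\Phi(K').$$
Since $\rho_J$ is a summand of $C_Y$, we conclude that ${}^pH^i\Phi_Y(\rho_J)\in\mathcal N$.

*Degree zero.* Lemma 5.2.3 gives an exact sequence
$$0\to P_Y^{\oplus\mu}\to K_J\to K''\to0,$$
on which $W_J$ acts trivially. Apply $\Phi'=\operatorname{coinv}_{\Lambda\rtimes W_J}(\mathcal I(-)\otimes\operatorname{sgn})$. We have $\Phi'(P_Z)=\Phi_Z(\operatorname{Ind}_{W_J}^{W_Z}\operatorname{sgn})$, so $\Phi'(K'')\in\mathcal D_{\mathcal N}$ by induction.

By Lemma 5.1.3(3), ${}^pH^0\Phi'(K_J)=0$. Hence ${}^pH^0\Phi_Y(\rho_J)^{\oplus\mu}$ is a quotient of ${}^pH^{-1}\Phi'(K'')$, and it lies in $\mathcal N$. ∎

### 5.4. Proof of Theorem 1.3.2

Let $\xi=\xi(Y,w)$ with $w\in W_Y$ totally nontrivial, and put $n=n_Y$. By Lemma 2.1.2, $\xi$ is shallow, $b_\xi=\delta+n$ and $\nu_\xi=2\delta+n$.

**5.4.1. An open neighbourhood.** The map $\mathfrak t/W_Y\to\mathfrak c$ is étale along $Y^\circ$. The image $\mathfrak c_Y$ of $Y^\circ$ is smooth of codimension $n$, and $Y^\circ\to\mathfrak c_Y$ is finite étale.

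Among the arcs with origin in $\mathfrak c_Y$, those that are not shallow form a finitely presented closed subset. Indeed, lift the arcs to $\mathfrak t/W_Y$. All roots of a given factor of $R_Y$ have valuation $\ge1$ if and only if each basic invariant of that factor has valuation at least its degree.

Remove from $\mathcal Y_{\le d_\xi}$ the preimage of $\overline{\mathfrak c_Y}\setminus\mathfrak c_Y$, and the non-shallow strata over $\mathfrak c_Y$. What remains is an open union of strata $U$, in which $\mathcal Y_\xi$ is closed. The sheaf $L=i_{\xi*}\omega[\nu_\xi]$ is a simple perverse sheaf on $U$.

Let $\mathcal N$ be the Serre subcategory of perverse sheaves on $\mathcal Y$ whose restriction to $U$ does not have $L$ as a subquotient. Subquotients lift along open restriction, and every perverse extension of $L$ has $\mathrm{IC}(\xi)$ as a subquotient. So it suffices to derive a contradiction from the assumption that $\mathcal S_\tau\in\mathcal N$ for all $\tau\in\operatorname{Irr}W$.

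**5.4.2. Passage to the trivial representation.** We claim that, under this assumption, $\Phi_Y(\rho)\in\mathcal D_{\mathcal N}$ for every $\rho\in\operatorname{Irr}W_Y$. We use induction on the number of factors of $W_Y$ acting trivially. If there are none, this is Proposition 5.3.1.

Otherwise write $\rho=\mathrm{triv}\boxtimes\rho'$, where the factor $W_1$ acts trivially. Let $Q_1$ be its coroot lattice and $\operatorname{sgn}_1$ its sign character.

On $U$, only shallow strata and points $x\in Y^\circ$ contribute to (5.1) for $K=P_Y$. By Lemma 3.1.1, the $W_1$-module $H_*(\mathrm{Fl}^x_\gamma)$ is a sum of restrictions of $H_*(\mathrm{Fl}'_\gamma)$ to special subgroups of $Q_1\rtimes W_1$. Lemmas 3.2.1(1) and 2.3.2 then give
$$(\mathcal I(P_Y)\otimes\operatorname{sgn}_1)^{W_1}\big|_U=0.\tag{5.3}$$

Put $A=E[Q_1]^{W_1}$ and $D=E[Q_1]\otimes^L_AE$, using the augmentation of $A$. The logarithm linearizes the action of $W_1$ on the completion at the identity. By Chevalley's theorem, $D$ is therefore concentrated in degree $0$ and is the coinvariant algebra. So it is the regular representation of $W_1$, and $Q_1$ acts unipotently on it.

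A free resolution of $E$ over $A$ resolves $D\otimes\operatorname{sgn}_1$ by sums of copies of $\operatorname{Ind}_{W_1}^{Q_1\rtimes W_1}\operatorname{sgn}_1$. Hence (5.3) implies
$$\operatorname{coinv}_{Q_1\rtimes W_1}(\mathcal I(P_Y)\otimes D\otimes\operatorname{sgn}_1)\big|_U=0 .$$

Being unipotent, the action of $Q_1$ on $D$ extends to $Q_1\otimes\mathbb Q$. Let $\Lambda$ act through its $W_Y$-equivariant projection to that space, and let the other factors of $W_Y$ act trivially. Then $\sigma=D\otimes\operatorname{sgn}_1\otimes\rho'$ is a representation of $\widetilde W_Y$. Since $Q_1\rtimes W_1$ is normal in $\widetilde W_Y$, we get $\Phi_Y(\sigma)|_U=0$. In particular, $\Phi_Y(\sigma)\in\mathcal D_{\mathcal N}$.

The composition factors of $\sigma$ have the form $\rho_1\boxtimes\rho'$, and $\rho_1$ is trivial exactly once. The other factors are covered by the induction hypothesis. This proves the claim. In particular,
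$${}^pH^0\Phi_Y(\mathrm{triv})\in\mathcal N.\tag{5.4}$$

**5.4.3. A nonzero map to $L$.** The counit $\mathcal S\to\omega_{\mathcal Y}$ is $\widetilde W$-invariant. Indeed, $\operatorname{Hom}(\mathcal S,\omega_{\mathcal Y})=\operatorname{End}(\omega_{\mathcal X})$, so invariance can be checked over $\mathcal Y_0$, where it is clear.

Let $U_Y\subset U$ be the preimage of $\mathfrak c_Y$; it is closed. Composing $\mathcal I(\omega_Y)\to\mathcal S$ with the counit gives a $\widetilde W_Y$-invariant map $\mathcal I(\omega_Y)|_U\to\omega_{U_Y}$.

The scheme $\mathfrak c_\xi$ is pro-smooth of codimension $\delta$ in the pro-smooth scheme $\mathcal L^+\mathfrak c\times_{\mathfrak c}\mathfrak c_Y$. Pulling back its Gysin map gives a map $\omega_{U_Y}\to i_{\xi*}\omega[2\delta]$. After composing and shifting by $n$, we obtain a $\widetilde W_Y$-invariant morphism of perverse sheaves
$$\theta:\mathcal I(P_Y)|_U\longrightarrow L .$$

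By adjunction, $\theta$ is the pullback of the cycle class of $\mathfrak c_\xi$ to the smooth stack $\mathrm{pr}^{-1}(Y)\cap f^{-1}(U)$, in cohomology with supports in $\mathcal X_\xi\cap\mathrm{pr}^{-1}(Y)$. This support is nonempty, and it is open and closed in $\mathcal X_\xi$. By (F2), it has pure codimension $b_\xi-n=\delta$ in $\mathrm{pr}^{-1}(Y)$. So the pullback is the class of a nonzero effective cycle, and $\theta\neq0$.

Since $L$ is simple, $\theta$ is surjective. Being invariant, it factors through ${}^pH^0\Phi_Y(\mathrm{triv})|_U$. This contradicts (5.4) and proves Theorem 1.3.2. ∎

### 5.5. Rank one

Let $G$ be $SL_2$ or $PGL_2$. The strata are indexed by $d\ge0$ and satisfy $e=\lceil d/2\rceil$. Those with $a_\xi=0$ are $d=0$ and $d=1$.

Let $\tau$ be irreducible. The subgroup $W^a=W^a_\alpha$ is normal of index at most $2$ in $\widetilde W$. So by Theorem 1.2.1, either $\mathcal S_\tau$ is simple, or $\tau$ is a character that restricts to $\operatorname{sgn}$ on $W^a$.

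**Proposition 5.5.1.** *In the second case, $\mathcal S_\tau$ has length two. Its simple quotient is $j_*j^*\mathcal S_\tau$. Its simple subobject is the intermediate extension of a rank one local system on the stratum $d=1$.*

*Proof.* Let $i$ be the inclusion of the complement of $\mathcal Y_0$, and consider the triangle
$$A=i_*i^!\mathcal S_\tau\longrightarrow\mathcal S_\tau\longrightarrow j_*j^*\mathcal S_\tau .$$
Here $A=\Phi_{\{0\}}(\tau)[-1]$. By (5.2) and Lemma 3.1.1, for $d\ge1$ the fibre $\mathsf F^*_\gamma A$ is computed from the groups
$$H_p\bigl(W^a,H_c^{2\delta-q}(\mathrm{Fl}'_\gamma)\otimes\operatorname{sgn}\bigr),$$
placed in degree $2-e-p-q$.

The group with $p=q=0$ vanishes by Lemma 3.2.1(3). So $\mathsf F^*_\gamma A$ lies in degrees $\le0$ for $d=1$, and in negative degrees for $d\ge3$.

For $d=2$, the fibre $\mathrm{Fl}'_\gamma$ is an infinite chain of projective lines, each of which is an $s$-line for a simple reflection $s$. By the description in the proof of Lemma 3.2.1(3), $(H_c^2)^{W^a}=0$ and $W^a$ acts trivially on $H_c^1$. Thus the two groups with $p+q=1$ also vanish, and $\mathsf F^*_\gamma A$ again lies in negative degrees.

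For $d\ge1$ we have $\mathsf F^!_\gamma A=\mathsf F^!_\gamma\mathcal S_\tau$. By Proposition 4.1.1, this lies in degrees $\ge0$, and in positive degrees if $d\ge2$. So $A$ is the intermediate extension of its restriction to the stratum $d=1$. On that stratum, the fibration $g$ is a trivial finite covering. By (4.1), the restriction of $A$ is therefore a local system of rank one.

Finally, for $d\ge1$, the $!$-fibres of $j_*j^*\mathcal S_\tau$ vanish, and the triangle shows that its $*$-fibres lie in negative degrees. Hence $j_*j^*\mathcal S_\tau=\mathrm{IC}(\tau)$. ∎

*Proof of Corollary 1.3.3.* In rank one, use Proposition 5.5.1 and the exactness of $\tau\mapsto\mathcal S_\tau$.

In rank $n$, apply Theorem 1.3.2 with $X=0$ and with $w$ a product of $i$ distinct simple reflections, for $1\le i\le n$. The resulting stratum has $a_\xi=n-i$. ∎
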